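\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Large Deviation Theory for Random Euclidean Matching through a Homogenized Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the optimal matching of two uniform samples of size $n$ in the cube $[0,1]^d$, $d\geq3$, with cost $|x-y|^p$, $p\geq 1$. We find the exact exponential rate for deviations of the same order as the mean. For $p<2d/(d-2)$ the cost satisfies a large deviation principle (LDP) with speed $n^{1-2/d}$, and the rate function comes from a homogenized transport problem. For $p>2d/(d-2)$ the upper tail has speed $n^{d/(d+p)}$ and the rate function is a power. The lower tail has speed $n$ for every $p$.
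\end{abstract}

\noindent\textbf{Keywords:} Optimal matching, Wasserstein distance, large deviations, homogenization, concentration of measure

\tableofcontents

\section{Introduction}
The cost of matching two random point clouds depends both on the arrangement of neighboring points and on small imbalances over long distances. Let $X_1,\dots,X_n$, $Y_1,\dots,Y_n$ be independent and uniform in $Q=[0,1]^d$, $d\geq3$, and let $\mu_n$, $\nu_n$ be the two empirical measures. The spacing between points is $\eps:=n^{-1/d}$. For $p\geq1$ we study
\begin{align}
  T_n:=\eps^{-p}\min_{\sigma\in S_n}\frac1n\sum_{i=1}^n|X_i-Y_{\sigma(i)}|^p=\eps^{-p}W_p^p(\mu_n,\nu_n),
  \label{eq:Tn}
\end{align}
where $W_p$ is the Wasserstein distance. The problem goes back to \cite{AKT}. The mean of $T_n$ converges to a constant $\beta=\beta(p,d)\in(0,\infty)$; see \cite{DY,BB} for $p<d/2$ and \cite{GT} for all $p$. Limit laws for the one-sample quadratic cost on the torus were found recently \cite{FM,Feng}.

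We ask how unlikely it is that $T_n$ differs from $\beta$ by a fixed amount. Gaussian concentration gives the upper bound $\exp(-cn^{\min(1,2/p)-2/d})$, which is useful only for $p<d$. Concentration for larger exponents was left open in \cite{GT}. It was obtained in a wider range in \cite{DMT}, and for every $p\geq2$ in \cite{GKT} through large-scale regularity theory. Exact rates are known when the deviation is much larger than the mean. Sanov's theorem covers $W_p$ of order one. For $p=1$, Ganesh and O'Connell \cite{GO} and Barthe and O'Connell \cite{BO} treat the moderate deviations, which lie strictly between the mean and order one. In these regimes the arrangement of neighboring points is negligible. At the scale of the mean it is not, and we know of no earlier LDP at this scale for any $p$ and any $d\geq3$.

Our method comes from Bal, Ghanem and Langmore \cite{BGL}. They write the solution of an elliptic ODE with a rapidly varying random coefficient as a function of four oscillatory integrals. The G\"artner--Ellis theorem gives an LDP for the integrals, and the contraction principle passes it to the solution. The corresponding integrals here are $\eps^{-1}\int e\dd(\mu_n-\nu_n)$. No formula expresses $T_n$ in terms of them, but homogenization provides a substitute. If $p$ is below the Sobolev exponent
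\begin{align*}
  p_*:=\frac{2d}{d-2}
\end{align*}
and $\eps^{-1}(\mu_n-\nu_n)$ is weakly close to a function $f$, then, outside an event of negligible probability,
\begin{align}
  T_n\approx\calE(f)=\inf\Big\{\int_QL(v):\ \dv v=f\Big\}.
  \label{eq:approx}
\end{align}
The homogenized cost $L(u)$ is the least cost per point of a stationary coupling of two Poisson processes with mean displacement $u$.

The main result is the following description of both tails (theorems \ref{thm:sub}, \ref{thm:super}, \ref{thm:lower}):
\begin{align*}
  -\log\PP[T_n\geq t]&\sim n^{1-2/d}\inf\big\{\tfrac14\|f\|_2^2:\calE(f)=t\big\},&&t>\beta,\quad 1\leq p<p_*,\\
  -\log\PP[T_n\geq t]&\sim n^{d/(d+p)}\big((t-\beta)/K\big)^{d/(d+p)},&&t>\beta,\quad p>p_*,\\
  -\log\PP[T_n\leq t]&\sim nJ(t),&&0<t<\beta,\quad p\geq1.
\end{align*}
Here $K$ is the asymptotically best constant in a transport--entropy inequality, and $J$ is convex and positive. The first line includes $p=1$ and $p=2$ in every dimension $d\geq3$. For $p=2$ the infimum equals $\pi^2(t-\beta)/4$. In the second line the excess cost is produced in a region of vanishing volume. At the single exponent $p=p_*$ we determine the speed of the upper tail but not its rate function.

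The homogenization theorem behind \eqref{eq:approx} is a second contribution. Stationary couplings of Poisson and Lebesgue measure were studied in \cite{HS}, and homogenized transport costs for periodic graphs in \cite{GKMP}. We also borrow three tools. The comparison of $W_p$ with negative Sobolev norms was developed for matching problems in \cite{CLPS,AST,Ledoux}. The correction of marginals through a thin diffuse background is taken from \cite{GT}. The point-by-point coupling of a conditioned sample with an independent one is due to Marton and Talagrand \cite{Marton,Talagrand}.

Section \ref{sec:coarse} collects transport estimates and approximates $\mu_n$ by a density of small entropy. Section \ref{sec:hom} states the homogenization results. The large deviation theorems are stated and proved in section \ref{sec:ld}, and special cases are discussed in section \ref{sec:model}. The homogenization results are proved in section \ref{sec:proofs}.

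\section{Coarse graining of the empirical measure $\mu_n$}
\label{sec:coarse}
We write $\lambda$ for Lebesgue measure on $Q$ and identify densities with measures. The entropy of a probability density is $H(\rho):=\int\rho\log\rho$. The \emph{histogram} of a measure on a partition is the density that is constant on each cell and gives each cell the same mass as the measure does. We use $W_p$ for any two finite measures of equal mass. It satisfies the triangle inequality, and $W_p^p$ is subadditive and homogeneous of degree one in the pair of measures. Constants $c,C$ never depend on $n$, and $o_P$, $O_P$ refer to convergence and boundedness in probability. We take from \cite{GT} the bound
\begin{align}
  \E W_q^q(\mu_n,\lambda)\leq C\eps^q,\qquad 1\leq q<\infty.
  \label{eq:mean}
\end{align}

\subsection{Transport estimates}
For $g$ of mean zero and $1/p+1/p'=1$, set
\begin{align*}
  \|g\|_{-1,p}:=\sup\Big\{\int g\phi:\ \phi\in C^\infty(Q),\ \|\nabla\phi\|_{p'}\leq1\Big\}.
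\end{align*}
Three standard estimates will be used. In the first two, $\rho$ and $\rho'$ are densities of equal mass.
\begin{align}
  W_p(\rho,\rho')&\leq p\,\theta^{-1}\|\rho-\rho'\|_{-1,p}&&\text{if }\rho'\geq\theta,\ 0<\theta\leq1,\label{eq:BB}\\
  \|\rho-\rho'\|_{-1,p}&\leq CW_p(\rho,\rho')&&\text{if }\rho,\rho'\leq1,\label{eq:max}\\
  \|g\|_{-1,p}&\leq C\|g\|_s&&\text{if }s>1,\ 1/s\leq1/p+1/d.\label{eq:Sob}
\end{align}
Estimate \eqref{eq:BB} follows from the Benamou--Brenier formula along $(1-t)\rho+t\rho'\geq t\theta$; see \cite{Ledoux,GT}. Estimate \eqref{eq:max} follows by integrating $|\phi(x)-\phi(y)|\leq C|x-y|(M(x)+M(y))$ against a coupling, where $M$ is the maximal function of $|\nabla\phi|$ \cite{Hajlasz}. Estimate \eqref{eq:Sob} is the dual of the Sobolev inequality.

For $1<r<\infty$ the norm $\|g\|_{-1,r}$ is equivalent to $\|\nabla\Delta^{-1}g\|_r$ with Neumann conditions, by reflection and the Calder\'on--Zygmund theorem. H\"older's inequality then gives, for $2<p<q<\infty$ and some $a\in(0,1)$,
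\begin{align}
  \|g\|_{-1,p}\leq C\|g\|_{-1,2}^a\|g\|_{-1,q}^{1-a}.
  \label{eq:interp}
\end{align}

\begin{lemma}
  \label{lem:TE}
  Let $\rho$ be a probability density. If $p\geq p_*$, then $W_p^p(\rho,\lambda)\leq CH(\rho)^{1+p/d}$. If $p\leq p_*$, then $W_p^2(\rho,\lambda)\leq CH(\rho)$.
\end{lemma}
\begin{proof}
  The two statements agree at $p=p_*$, so it suffices to prove the first. Put $1/s=1/p+1/d$, so that $s\geq2$. We may assume $0<h:=H(\rho)\leq1$. Recall that $h\geq c\int\min(|\rho-1|,|\rho-1|^2)$. Thus $u:=(\rho-2)_+$ has mass at most $Ch$, and its histogram $\bar u$ on cubes of volume between $h$ and $2^dh$ is bounded by $C$. The density $\tilde\rho:=\rho-u+\bar u$ satisfies $W_p^p(\rho,\tilde\rho)\leq Ch^{1+p/d}$ and $\|\tilde\rho-1\|_s^s\leq Ch$. Now apply \eqref{eq:BB} and \eqref{eq:Sob}, noting that $p/s=1+p/d$.
\end{proof}

The next two lemmas concern probability measures $\mu,\nu$ on $Q$ such that
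\begin{align}
  W_q(\mu,\lambda)\leq A\eps,\qquad W_q(\nu,\lambda)\leq A\eps,\qquad\text{for a fixed }q>p.
  \label{eq:Wq}
\end{align}
The first one completes a partial coupling.

\begin{lemma}
  \label{lem:repair}
  Assume \eqref{eq:Wq}. Let $\sigma\geq 0$ have marginals $\mu-\alpha$ and $\nu-\alpha'$, where $\alpha,\alpha'\geq0$ have mass $m$. Let $\tilde\alpha,\tilde\alpha'\leq1$ be the densities onto which $\alpha,\alpha'$ are carried by $W_q$-optimal couplings of $\mu,\nu$ with $\lambda$. Then
  \begin{align}
    W_r(\alpha,\tilde\alpha),\ W_r(\alpha',\tilde\alpha')\leq m^{1/r-1/q}A\eps,\qquad 1\leq r\leq q.
    \label{eq:holder}
  \end{align}
  For each $\theta\in(0,1)$ there is a measure $\gamma$ of mass at most $\theta+m$ such that $(1-\theta)\sigma+\gamma$ couples $\mu$ and $\nu$, and
  \begin{align*}
    \Big(\int|x-y|^p\dd\gamma\Big)^{1/p}\leq2(\theta+m)^{1/p-1/q}A\eps+p\,\theta^{-1}\|\tilde\alpha-\tilde\alpha'\|_{-1,p}.
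  \end{align*}
\end{lemma}
\begin{proof}
  Estimate \eqref{eq:holder} is H\"older's inequality. To obtain $\gamma$, move $\theta\mu+(1-\theta)\alpha$ to $\theta+(1-\theta)\tilde\alpha$, then to $\theta+(1-\theta)\tilde\alpha'$, then to $\theta\nu+(1-\theta)\alpha'$. The first and last moves are bounded as in \eqref{eq:holder}, and the middle one by \eqref{eq:BB}.
\end{proof}

\begin{lemma}
  \label{lem:interp}
  For all $A,\eta>0$ there is $\delta>0$, independent of $\eps$, such that \eqref{eq:Wq} and $W_2(\mu,\nu)\leq\delta\eps$ imply $W_p(\mu,\nu)\leq\eta\eps$.
\end{lemma}
\begin{proof}
  Only $p>2$ needs proof. Let $\delta<1$, and let $\sigma$ be the restriction of a $W_2$-optimal coupling to $|x-y|\leq\sqrt\delta\,\eps$. In the notation of lemma \ref{lem:repair} we have $m\leq\delta$, and
  \begin{align*}
    W_2(\tilde\alpha,\tilde\alpha')\leq(\delta+2A\delta^{1/2-1/q})\eps,\qquad W_q(1-\tilde\alpha,1-\tilde\alpha')\leq(2A+1)\eps.
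  \end{align*}
  The second bound is obtained by passing through $\sigma$. By \eqref{eq:max} and \eqref{eq:interp}, $\eps^{-1}\|\tilde\alpha-\tilde\alpha'\|_{-1,p}$ tends to zero with $\delta$. Apply lemma \ref{lem:repair}, choosing first $\theta$ and then $\delta$.
\end{proof}

\subsection{An adaptive histogram}
From now on
\begin{align*}
  \bar p:=\max(p,p_*),\qquad N:=n^{d/(d+\bar p)}.
\end{align*}
This is the speed of the upper tail. For $p\leq p_*$ it equals $n^{1-2/d}=n\eps^2$.

\begin{proposition}
  \label{prop:coarse}
  Let $q=\bar p+1$. There is a probability density $\rho_n$, determined by $\mu_n$, such that for each $\theta\in(0,1)$ and all large $n$,
  \begin{align*}
    \E e^{\theta nH(\rho_n)}\leq2,\qquad \PP[W_q(\mu_n,\rho_n)>C\eps]\leq e^{-cN\log n}.
  \end{align*}
\end{proposition}
\begin{proof}
  Let $\Lambda:=\log^3n$ and $m_k:=n2^{-kd}$, and let $k_0$ be the largest $k$ with $m_k\geq\Lambda^3$. For a dyadic cube $B$ let $n_B:=n\mu_n(B)$. Let $\delta_B$ be the maximum of $|n_{B'}/n_B-2^{-d}|$ over the children $B'$ of $B$, with $\delta_B=0$ if $n_B=0$. Call a cube of generation less than $k_0$ \emph{irregular} if $n_B\delta_B^2\geq\Lambda$. Let $\calP$ be the partition obtained by splitting exactly the irregular cubes and their ancestors, and let $\rho_n$ be the histogram of $\mu_n$ on $\calP$.

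  Suppose there are $j$ irregular cubes. The chain rule for entropy and Pinsker's inequality give $nH(\rho_n)\geq j\Lambda$. The partition has at most $1+2^djk_0$ cells, so there are at most $e^{Cj\log^2n}$ choices for the irregular cubes and the cell counts. On a fixed partition, a histogram $\rho$ occurs with probability at most $e^{-nH(\rho)}$ \cite[section 2.1]{DZ}. Therefore
  \begin{align*}
    \E e^{\theta nH(\rho_n)}\leq\sum_{j\geq0}e^{Cj\log^2n-(1-\theta)j\Lambda}\leq2.
  \end{align*}

  Call a cube of generation $k\leq k_0$ \emph{sparse} if $n_B<m_k/2$. By the Chernoff bound for the count in a union of $j$ cubes, generation $k$ contains $j$ sparse cubes with probability at most $n^je^{-jm_k/8}\leq e^{-jm_k/16}$. Outside an event of probability $e^{-cN\log n}$, each generation $k\leq k_0$ thus has fewer than $(N\log n)/m_k$ sparse cubes. We assume this below.

  Let $\rho^k$ be the histogram of $\mu_n$ on the common refinement of $\calP$ and generation $k$. Then $\rho^0=\rho_n$, and $\rho^{k+1}$ differs from $\rho^k$ only on cubes $B$ of generation $k$ that are not irregular and on which $\rho^k$ is constant. Applying \eqref{eq:BB} in each such cube, and using $2^{-k}=\eps m_k^{1/d}$, we get
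  \begin{align*}
    W_q^q(\rho^{k+1},\rho^k)\leq C\eps^qm_k^{q/d}\,\frac1n\sum_Bn_B\delta_B^q.
  \end{align*}
  If $B$ is not sparse, then $\delta_B^2\leq2\Lambda/m_k$. If $B$ is sparse, then $n_B\delta_B^q\leq\Lambda$, and necessarily $m_k<N\log n$. The sparse cubes therefore contribute at most $C\eps^qn^{-1}\Lambda(N\log n)^{\max(1,q/d)}$. This is at most $\eps^qn^{-c}$, because $q<d+\bar p$. Since $1/d-1/2\leq-1/6$,
  \begin{align*}
    W_q(\rho_n,\rho^{k_0})\leq C\eps\sum_{k<k_0}\big(\Lambda^{1/2}m_k^{-1/6}+n^{-c}\big)\leq C\eps.
  \end{align*}

  Finally $W_q^q(\mu_n,\rho^{k_0})\leq\Sigma:=\sum_BW_q^q(\one_B\mu_n,\one_B\rho^{k_0})$, summed over generation $k_0$. These cubes have side at most $2\eps\Lambda$. Condition on the cube containing each point. By \eqref{eq:mean}, the cubes that are not sparse contribute at most $C\eps^q$ to the conditional mean of $\Sigma$. The sparse ones contribute at most $C(\eps\Lambda)^qn^{-1}N\log n=o(\eps^q)$. Moving one point within its cube changes $\Sigma$ by at most $C(\eps\Lambda)^q/n$. By the bounded differences inequality, $\Sigma$ exceeds its conditional mean by $\eps^q$ with probability at most $\exp(-cn\Lambda^{-2q})$.
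\end{proof}

Let $\rho_n'$ be the density associated with $\nu_n$. We use the proposition as follows. If $\PP[E_n]\geq e^{-AN}$ and $A'>A$, then with probability tending to one under $\PP[\,\cdot\,|E_n]$,
\begin{align}
  W_{\bar p+1}(\mu_n,\rho_n)+W_{\bar p+1}(\nu_n,\rho_n')\leq C\eps,\qquad H(\rho_n)+H(\rho_n')\leq A'N/n.
  \label{eq:cond}
\end{align}

\section{Homogenization}
\label{sec:hom}
Here we define the homogenized cost and state the two results about it that we need. Their proofs are in section \ref{sec:proofs}.

\begin{definition}
  A \emph{stationary coupling} is a random measure $\Pi$ on $\R^d\times\R^d$ whose law is invariant under diagonal translations and whose marginals are two independent Poisson processes of intensity one. Its \emph{displacement law} is the probability measure
  \begin{align*}
    \kappa(F):=\E\,\Pi\{(x,y):x\in[0,1)^d,\ y-x\in F\}.
  \end{align*}
  Let $\calM$ be the set of displacement laws with finite $p$-th moment, and set
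  \begin{align*}
    L(u):=\inf\Big\{\int|z|^p\dd\kappa:\ \kappa\in\calM,\ \int z\dd\kappa=u\Big\},\qquad u\in\R^d.
  \end{align*}
\end{definition}

Let $L^2_0$ be the functions of mean zero in $L^2(Q)$. We write $\dv v=f$ if $\int v\cdot\nabla\phi=-\int f\phi$ for all $\phi\in C^\infty(Q)$, which includes the no-flux boundary condition. Define
\begin{align*}
  \calE(f):=\inf\Big\{\int_QL(v):\ v\in L^p(Q;\R^d),\ \dv v=f\Big\},\qquad f\in L^2_0.
\end{align*}
In integrals against couplings of $\mu_n$ and $\nu_n$ we write $z=(y-x)/\eps$. A \emph{test field} is a smooth vector field with compact support in the interior of $Q$. For a test field $w$ set
\begin{align*}
  T_n(w):=\min\Big\{\int|z+w(x)|^p\dd\pi:\ \pi\text{ couples }\mu_n\text{ and }\nu_n\Big\}.
\end{align*}

\begin{theorem}
  \label{thm:hom}
  The function $L$ is finite, convex and even, $L^{1/p}$ is $1$-Lipschitz, and $L(u)\geq\max(|u|^p,L(0))$. For every test field $w$,
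  \begin{align*}
    T_n(w)\to\calE(\dv w)\quad\text{in }L^1(\PP).
  \end{align*}
  In particular $L(0)=\calE(0)=\beta$.
\end{theorem}

The lower bound in the theorem comes from the following lemma, which also applies to conditioned and tilted samples.

\begin{lemma}
  \label{lem:fatou}
  Let the $2n$ points have a law $\QQ_n$ whose relative entropy with respect to $\PP$ is $o(n)$. Let $\pi_n$ be couplings of $\mu_n,\nu_n$ with $\sup_n\E_{\QQ_n}\int|z|^p\dd\pi_n<\infty$. Let $G_n:Q\times Q\to\R$ and $G:Q\times\R^d\to\R$ be continuous, with a common lower bound. Suppose that for each $M$
  \begin{align}
    \sup_{|x|,|y|\leq M}\big(G(x_0,y-x)-G_n(x_0+\eps x,x_0+\eps y)\big)_+\to0
    \label{eq:Gn}
  \end{align}
  in measure, as a function of $x_0\in Q$. If $g\in L^1(Q)$ and $\int G(x,z)\dd\kappa(z)\geq g(x)$ for all $x\in Q$ and $\kappa\in\calM$, then
  \begin{align*}
    \liminf_{n\to\infty}\E_{\QQ_n}\int G_n\dd\pi_n\geq\int_Qg.
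  \end{align*}
\end{lemma}

\begin{remark}
  \label{rem:ui}
  Let $\pi_n$ be optimal for $T_n$ under $\PP$, and let $M_n\to\infty$. The lemma with $G_n=\min(|z|^p,M_n)$, together with $\E T_n\to\beta$, gives $\E\int(|z|^p-M_n)_+\dd\pi_n\to0$. Hence, if $m_n\to0$, the largest value of $\int|z|^p\dd\pi'$ over measures $0\leq\pi'\leq\pi_n$ of mass at most $m_n$ is $o_P(1)$.
\end{remark}

\section{Large Deviations}
\label{sec:ld}
A sequence $V_n$ satisfies an LDP with speed $N$ and rate function $I$ if $\limsup N^{-1}\log\PP[V_n\in F]\leq-\inf_FI$ for closed $F$, and $\liminf N^{-1}\log\PP[V_n\in O]\geq-\inf_OI$ for open $O$. The rate function is good if its sublevel sets are compact. All our statements about sequences also hold along subsequences.

\subsection{Oscillatory integrals and the G\"artner--Ellis theorem}
Let $e_1,e_2,\dots$ be the Haar basis of $L^2_0$, and identify $f\in L^2_0$ with its coefficients $(f_k)$. Set
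\begin{align*}
  Z_{n,k}:=\eps^{-1}\int e_k\dd\mu_n,\qquad Z'_{n,k}:=\eps^{-1}\int e_k\dd\nu_n.
\end{align*}
For every bounded $e\in L^2_0$,
\begin{align}
  \frac1{n\eps^2}\log\E\exp\Big(n\eps^2\cdot\eps^{-1}\int e\dd\mu_n\Big)=\eps^{-2}\log\int_Q\exp(\eps e)\to\frac12\|e\|_2^2.
  \label{eq:GE}
\end{align}
We apply the G\"artner--Ellis theorem to finitely many coordinates, and then the Dawson--G\"artner theorem \cite[theorems 2.3.6 and 4.6.1]{DZ}. It follows that $(Z_n,Z_n')$ satisfies an LDP in the product topology with speed $n\eps^2$ and good rate function
\begin{align*}
  I_Z(f,f')=\tfrac12\|f\|_2^2+\tfrac12\|f'\|_2^2.
\end{align*}
The next lemma says that, at this speed, the integrals determine the law of the sample up to displacements much smaller than $\eps$.

\begin{lemma}
  \label{lem:couple}
  Let $E_n$ be events determined by $(\mu_n,\nu_n)$, and let the points have law $\PP[\,\cdot\,|E_n]$. Let $r_n,r_n'$ be probability densities. The points can be coupled with two independent i.i.d.\ samples from $r_n,r_n'$, with empirical measures $\mu_n^*,\nu_n^*$, so that the following statements hold, along with their analogues for $\nu_n$.
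  \begin{enumerate}
    \item[(i)] If $\log\PP[E_n]=o(n\eps^2)$ and $r_n=1$, then $\E W_2^2(\mu_n,\mu_n^*)=o(\eps^2)$.
    \item[(ii)] Suppose $\log\PP[E_n]=O(n\eps^2)$, $f\in L^2_0$, and $\sup_{E_n}|Z_{n,k}-f_k|\to0$ for each $k$. If $r_n=1+\eps g+O(\eps^2)$ uniformly, with $g$ bounded, then
    \begin{align*}
      \limsup\eps^{-2}\E W_2^2(\mu_n,\mu_n^*)\leq C(d)\|f-g\|_2^2.
    \end{align*}
  \end{enumerate}
\end{lemma}
\begin{proof}
  Reveal $X_1,\dots,X_n,Y_1,\dots,Y_n$ in order. Let $\varrho_i$ be the conditional density of the $i$-th point given the earlier ones. The chain rule gives $\sum_i\E H(\varrho_i)=-\log\PP[E_n]$. At each step, draw the point and its partner from the $W_2$-optimal coupling of $\varrho_i$ with $r_n$, or with $r_n'$ if $i>n$. The partners are independent with the required laws, and
  \begin{align*}
    \E W_2^2(\mu_n,\mu_n^*)\leq\frac1n\sum_{i\leq n}\E W_2^2(\varrho_i,r_n).
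  \end{align*}
  Statement (i) now follows from lemma \ref{lem:TE}.

  For (ii), let a bar denote averaging on the dyadic cubes of generation $j$. Lemma \ref{lem:TE} in each cube gives $W_2^2(\varrho_i,\bar\varrho_i)\leq C4^{-j}H(\varrho_i)$, and \eqref{eq:BB} gives $W_2(\bar\varrho_i,r_n)\leq C\|\bar\varrho_i-r_n\|_2$. Put $m=n-i+1$. By exchangeability, $\int e_k\varrho_i$ is the conditional expectation of $m^{-1}\sum_{l=i}^ne_k(X_l)$ given the earlier points. Given $(\mu_n,\nu_n)$, this average is the mean of a sample drawn without replacement. It has expectation $\eps Z_{n,k}$ and variance at most $\|e_k\|_\infty^2/m$. Summing over the finitely many $e_k$ that are constant on the cubes of generation $j$, we obtain
  \begin{align*}
    \frac1n\sum_{i\leq n}\E\|\bar\varrho_i-1-\eps\bar f\|_2^2\leq o(\eps^2)+C_j\frac{\log n}n=o(\eps^2).
  \end{align*}
  The limit superior in (ii) is therefore at most $C4^{-j}+C(d)\|\bar f-g\|_2^2$. The coupling does not depend on $j$, so we may let $j\to\infty$.
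\end{proof}

\subsection{The upper tail below the Sobolev exponent}
\begin{theorem}
  \label{thm:sub}
  Let $d\geq3$ and $1\leq p<p_*$. Then $T_n$ satisfies an LDP with speed $n^{1-2/d}$ and good rate function
  \begin{align*}
    I(t):=\inf\big\{\tfrac14\|f\|_2^2:\ f\in L^2_0,\ \calE(f)=t\big\}.
  \end{align*}
  This function is infinite for $t<\beta$ and vanishes at $\beta$. On $(\beta,\infty)$ it is positive, finite, continuous and strictly increasing. In particular $n^{-(1-2/d)}\log\PP[T_n\geq t]\to-I(t)$ for $t>\beta$.
\end{theorem}

The following lemma is the precise form of \eqref{eq:approx}.

\begin{lemma}
  \label{lem:contract}
  Let $p<p_*$, $f,f'\in L^2_0$ and $A,\eta>0$. There is a neighborhood $O$ of $(f,f')$ in the product topology such that, for large $n$,
  \begin{align*}
    \PP\big[(Z_n,Z_n')\in O,\ |T_n-\calE(f-f')|>\eta\big]\leq e^{-AN}.
  \end{align*}
\end{lemma}
\begin{proof}
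  By duality, $\|f\|_{-1,p}=\inf\{\|v\|_p:\dv v=f\}$. Theorem \ref{thm:hom} therefore gives
  \begin{align}
    \calE(f)\geq\|f\|_{-1,p}^p,\qquad|\calE(f)^{1/p}-\calE(g)^{1/p}|\leq\|f-g\|_{-1,p}.
    \label{eq:Elip}
  \end{align}
  By \eqref{eq:Sob}, $\calE$ is finite and continuous on $L^2_0$.

  Suppose the lemma fails. Along a subsequence there are then events $E_n$, determined by $(\mu_n,\nu_n)$ and with $\PP[E_n]\geq e^{-AN}$, on which $|T_n-\calE(f-f')|>\eta$ and on which each coordinate of $(Z_n,Z_n')$ converges uniformly to that of $(f,f')$. We condition on $E_n$.

  Fix $\delta\in(0,1)$. Divergences of test fields are dense in $L^2_0$, so we can choose test fields with $\|\dv w-f\|_2\leq\delta$ and $\|\dv w'-f'\|_2\leq\delta$. For large $n$ the map $x\mapsto x-\eps w(x)$ is a diffeomorphism of $Q$. It carries $\lambda$ to a density $r_n=1+\eps\dv w+O(\eps^2)$. Define $r_n'$ from $w'$ in the same way and apply lemma \ref{lem:couple}(ii). The comparison samples have the form $U_i-\eps w(U_i)$ and $V_i-\eps w'(V_i)$, with all $U_i,V_i$ independent and uniform. Since
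  \begin{align*}
    \eps^{-1}\big[(y-\eps w'(y))-(x-\eps w(x))\big]=z+(w-w')(x)+O(\eps|z|),
  \end{align*}
  theorem \ref{thm:hom} shows that $\eps^{-p}W_p^p(\mu_n^*,\nu_n^*)\to\calE(\dv w-\dv w')$ in probability.

  By \eqref{eq:cond} and lemma \ref{lem:TE}, $\eps^{-1}W_{p_*}(\mu_n,\lambda)$ is bounded in probability. The same is true of $\eps^{-1}W_{p_*}(\mu_n^*,\lambda)$, with a bound that is independent of $\delta$ for large $n$. Indeed, $\E W_{p_*}(\mu_n^*,r_n)\leq C\eps$ by \eqref{eq:mean}, and $W_{p_*}(r_n,\lambda)\leq C(\|f\|_2+1)\eps$ by \eqref{eq:BB} and \eqref{eq:Sob}. Moreover $W_2(\mu_n,\mu_n^*)\leq\sqrt\delta\,\eps$ with probability at least $1-C\delta$. Lemma \ref{lem:interp} with $q=p_*$ shows that $\eps^{-1}W_p(\mu_n,\mu_n^*)$ tends to zero in probability as $n\to\infty$ and then $\delta\to0$. The same holds for $\nu_n$. By the triangle inequality and \eqref{eq:Elip}, $T_n\to\calE(f-f')$ in conditional probability. This contradicts the choice of $E_n$.
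\end{proof}

\begin{proof}[Proof of theorem \ref{thm:sub}]
  We follow the proof of the contraction principle. The minimum of $I_Z(f,f')$ subject to $f-f'=g$ is $\frac14\|g\|_2^2$, so $I(t)=\inf\{I_Z(f,f'):\calE(f-f')=t\}$. Lemma \ref{lem:contract} with $A>I_Z(f,f')$, and the LDP for $(Z_n,Z_n')$, give
  \begin{align*}
    \liminf N^{-1}\log\PP\big[|T_n-\calE(f-f')|\leq\eta\big]\geq-I_Z(f,f').
  \end{align*}
  This is the lower bound. For the upper bound let $F$ be closed and $0<A<\inf_FI$. At each point of the compact set $\{I_Z\leq A\}$ we have $\calE(f-f')\notin F$. Each such point thus has an open neighborhood $O$ with $\PP[(Z_n,Z_n')\in O,\ T_n\in F]\leq e^{-AN}$ for large $n$. Finitely many of these cover the compact set, and the complement of their union has probability at most $e^{-(A+o(1))N}$.

  Since $p<p_*$, the embedding of $L^2_0$ in the space normed by $\|\cdot\|_{-1,p}$ is compact. By \eqref{eq:Elip}, $\calE$ is weakly continuous on bounded sets, so $I$ is good. The function $\Phi(r):=\max\{\calE(rf):\|f\|_2\leq1\}$ is convex and nondecreasing on $[0,\infty)$, and $\Phi(0)=\beta=\min\calE$. With $S_p:=\max\{\|f\|_{-1,p}:\|f\|_2\leq1\}$, \eqref{eq:Elip} gives
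  \begin{align}
    (S_pr)^p\leq\Phi(r)\leq(\beta^{1/p}+S_pr)^p.
    \label{eq:Phi}
  \end{align}
  Hence $\Phi$ has a continuous increasing inverse on $(\beta,\infty)$, and $I(t)=\frac14\Phi^{-1}(t)^2$ there.
\end{proof}

\subsection{The upper tail at and above the Sobolev exponent}
Let $b:=1+p/d$ and
\begin{align*}
  \Gamma(h):=\sup\big\{W_p^p(\rho,\rho'):\ H(\rho)+H(\rho')\leq h\big\},
\end{align*}
where $\rho,\rho'$ range over probability densities on $Q$. For $p\geq p_*$ we have $(N/n)^b=\eps^p$.

\begin{theorem}
  \label{thm:super}
  Let $d\geq3$ and $t>\beta$. If $p>p_*$, then $K:=\lim_{h\to0}h^{-b}\Gamma(h)$ exists in $(0,\infty)$, and
  \begin{align*}
    \lim_{n\to\infty}n^{-d/(d+p)}\log\PP[T_n\geq t]=-\Big(\frac{t-\beta}K\Big)^{d/(d+p)}.
  \end{align*}
  If $p=p_*$, then $n^{-(1-2/d)}\log\PP[T_n\geq t]$ lies between two negative constants for large $n$.
\end{theorem}

We first show that, for $p>p_*$, only a set of small volume matters in a pair of densities of small entropy.

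\begin{lemma}
  \label{lem:local}
  Let $p>p_*$. The limit $K$ exists in $(0,\infty)$. Whenever $H(\rho)+H(\rho')\leq h$, there are a set $D$ and probability densities $\hat\rho,\hat\rho'$, equal to $1$ outside $D$, such that, uniformly as $h\to0$,
  \begin{gather*}
    \lambda(D)=o(1),\qquad H(\hat\rho)+H(\hat\rho')\leq(1+o(1))h,\\
    W_p^p(\rho,\hat\rho)+W_p^p(\rho',\hat\rho')=o(h^b),\qquad W_p^p(\hat\rho\one_D,\hat\rho'\one_D)\leq(K+o(1))h^b,\\
    W_p^p(\hat\rho\one_D,\one_D)+W_p^p(\hat\rho'\one_D,\one_D)\leq Ch^b.
  \end{gather*}
\end{lemma}
\begin{proof}
  For now let $K$ be the limit superior. It is finite by lemma \ref{lem:TE}. To see that it is positive, take $\rho'=1$, and let $\rho$ equal $0$ and $2$ on the two halves of a cube of volume $h$ and $1$ elsewhere.

  Let $R$ be large and $Rh$ small. Divide $Q$ into congruent cubes $B$ of volume $V\in[Rh,2Rh]$. We write $\omega$ for any quantity that tends to zero as $R\to\infty$, uniformly in the other data. Let $\bar\rho$ be the histogram of $\rho$. Since $H(\bar\rho)\leq h$, we have $\|\bar\rho-1\|_\infty\leq CR^{-1/2}$ and $\|\bar\rho-1\|_2^2\leq Ch$. The exponent $s=p/b$ is larger than $2$, so \eqref{eq:Sob} gives
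  \begin{align}
    \|\bar\rho-1\|_{-1,p}\leq\omega h^{b/p}.
    \label{eq:bar}
  \end{align}
  Set $\rho_\circ:=\rho/\bar\rho$, define $\rho_\circ'$ likewise, and let $h_B:=\int_B(\rho_\circ\log\rho_\circ+\rho_\circ'\log\rho_\circ')\geq0$. The chain rule gives $\sum_Bh_B\leq(1+\omega)h$. Rescaling $B$ to $Q$, we find
  \begin{align}
    \begin{split}
      W_p^p(\rho_\circ\one_B,\one_B)+W_p^p(\rho_\circ'\one_B,\one_B)&\leq Ch_B^b,\\
      W_p^p(\rho_\circ\one_B,\rho_\circ'\one_B)&\leq V^b\Gamma(h_B/V)\leq(K+\omega)h_B^b.
    \end{split}
    \label{eq:cells}
  \end{align}
  Let $\|\bar\rho-1\|_\infty\leq\theta<1$. Remove the common part $(1-\theta)\rho_\circ$ from $\rho$ and $\rho_\circ$, flatten what is left in each cube, and apply \eqref{eq:BB}. This gives
  \begin{align*}
    W_p(\rho,\rho_\circ)\leq W_p\big((\bar\rho-1+\theta)\rho_\circ,\theta\rho_\circ\big)\leq C\theta^{1/p}h^{b/p}+p\,\theta^{-1}\|\bar\rho-1\|_{-1,p}.
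  \end{align*}
  By \eqref{eq:bar}, a suitable $\theta$ yields $W_p^p(\rho,\rho_\circ)\leq\omega h^b$. The same holds for $\rho'$.

  Fix $R$, and let $h\to0$ along pairs with $h^{-b}W_p^p(\rho,\rho')\to K$, choosing the grids so that $V/h\to R$. Eventually
  \begin{align*}
    (K-\omega)h^b\leq\sum_BV^b\Gamma(h_B/V)\leq(K+\omega)\,h\max_Bh_B^{b-1}.
  \end{align*}
  So one cube has $h_B\geq(1-\omega)h$, and the others contribute at most $\omega h^b$ to the sum. It follows that $R^b\Gamma((1+\omega)/R)\geq K-\omega$ for every large real $R$. Since $\Gamma$ is nondecreasing, the limit $K$ exists.

  For a general pair take $R=h^{-1/3}$, and let $D$ be the union of the cubes with $h_B\geq h/R$. Then $\lambda(D)\leq4R^2h=o(1)$, and the sum of $h_B^b$ over the other cubes is $o(h^b)$. Let $\hat\rho,\hat\rho'$ equal $\rho_\circ,\rho_\circ'$ on $D$ and $1$ elsewhere. The stated bounds follow from \eqref{eq:cells} and the estimate for $W_p(\rho,\rho_\circ)$.
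\end{proof}

We also need to exchange the order of two displacements. Given probability measures $\mu,\rho,\hat\rho$ on $Q$, there is $\tilde\mu$ with
\begin{align}
  W_p(\mu,\tilde\mu)\leq W_p(\rho,\hat\rho),\qquad W_q(\tilde\mu,\hat\rho)\leq W_q(\mu,\rho).
  \label{eq:swap}
\end{align}
Indeed, glue the two optimal couplings into a triple $(X,U,\hat U)$ with laws $\mu,\rho,\hat\rho$, and let $\tilde\mu$ be the law of the projection of $X+\hat U-U$ onto $Q$.

\begin{proof}[Proof of theorem \ref{thm:super}]
  Throughout, $q=p+1$.

  \emph{Upper bound for $p>p_*$.} Suppose $\PP[T_n\geq t]\geq e^{-AN}$ along a subsequence. We must show that $t\leq\beta+KA^b$. Condition on $\{T_n\geq t\}$. Since $N=o(n\eps^2)$, lemma \ref{lem:couple}(i) provides independent uniform samples with $W_2(\mu_n,\mu_n^*)+W_2(\nu_n,\nu_n^*)=o_P(\eps)$. Fix $A'>A$, work on the event \eqref{eq:cond}, and apply lemma \ref{lem:local} to $\rho_n,\rho_n'$ with $h=A'N/n$.

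  By \eqref{eq:swap} there is $\tilde\mu$ with $W_p(\mu_n,\tilde\mu)=o(\eps)$ and $W_q(\tilde\mu,\hat\rho)\leq C\eps$. Let $\alpha$ be the part of $\tilde\mu$ that the latter coupling sends to $Q\setminus D$, and set
  \begin{align*}
    \hat\mu:=\alpha+\hat\rho\one_D,\qquad\check\mu:=\alpha+\one_D.
  \end{align*}
  Define $\alpha',\hat\nu,\check\nu$ from $\nu_n$ in the same way. Since $\lambda(D)=o(1)$ and $2<p<q$, H\"older's inequality gives $W_p(\tilde\mu,\hat\mu)=o(\eps)$ and $W_2(\hat\mu,\check\mu)=o(\eps)$. Also $W_q(\check\mu,\lambda)\leq C\eps$ and $W_p(\hat\mu,\lambda)\leq C\eps$. Lemma \ref{lem:interp} now shows that $W_p(\check\mu,\mu_n^*)=o_P(\eps)$, and likewise for $\check\nu$.

  Gluing these couplings to the optimal coupling of $\mu_n^*,\nu_n^*$, we obtain a coupling $\pi$ of $\check\mu,\check\nu$ with cost $(\beta+o_P(1))\eps^p$. Let
  \begin{align*}
    \sigma:=\frac{\mathrm d\alpha}{\mathrm d\check\mu}(x)\,\frac{\mathrm d\alpha'}{\mathrm d\check\nu}(y)\,\pi.
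  \end{align*}
  Its marginals are $\alpha-\tau$ and $\alpha'-\tau'$ for some $\tau,\tau'\geq0$. The measure $\pi-\sigma$ couples $\tau+\one_D$ with $\tau'+\one_D$ and has mass at most $2\lambda(D)$. By remark \ref{rem:ui}, its cost is $o_P(\eps^p)$. Fix an integer $j$. Using the plan $(\pi-\sigma)/j$ a total of $j$ times in succession, we get
  \begin{align*}
    W_p(\tau+\lambda/j,\tau'+\lambda/j)=o_P(\eps).
  \end{align*}
  Adding $\sigma$ and an optimal coupling of $\hat\rho\one_D,\hat\rho'\one_D$ gives
  \begin{align*}
    W_p^p(\hat\mu+\lambda/j,\hat\nu+\lambda/j)\leq\big(\beta+K(A')^b+o_P(1)\big)\eps^p.
  \end{align*}
  Finally $W_p(\hat\mu+\hat\mu/j,\hat\mu+\lambda/j)\leq Cj^{-1/p}\eps$, and likewise for $\hat\nu$. Hence
  \begin{align*}
    t^{1/p}\leq T_n^{1/p}\leq\big(\beta+K(A')^b\big)^{1/p}+Cj^{-1/p}+o_P(1).
  \end{align*}
  Let $n\to\infty$, then $j\to\infty$, then $A'\downarrow A$.

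  \emph{Lower bound for $p>p_*$.} Let $\beta+KA^b>t$ and $h=AN/n$. Apply lemma \ref{lem:local} to a pair that attains $\Gamma(h)$ up to $o(h^b)$. Then $W_p^p(\hat\rho,\hat\rho')=(KA^b+o(1))\eps^p$. Kantorovich duality gives $C$-Lipschitz functions on $Q$ with
  \begin{align*}
    \varphi(x)-\psi(y)\leq|x-y|^p,\qquad\int\varphi\hat\rho-\int\psi\hat\rho'=W_p^p(\hat\rho,\hat\rho').
  \end{align*}
  The function $\psi-\varphi$ is nonnegative, and
  \begin{align*}
    \int_{Q\setminus D}(\psi-\varphi)\leq W_p^p(\hat\rho\one_D,\hat\rho'\one_D)-W_p^p(\hat\rho,\hat\rho')=o(\eps^p).
  \end{align*}
  Thus $\eps^{-p}(\psi-\varphi)\to0$ in measure.

  We claim that $G_n(x,y):=\eps^{-p}(|x-y|^p-\varphi(x)+\psi(y))\geq0$ satisfies \eqref{eq:Gn} with $G=|z|^p$. For any points $a_0,\dots,a_j\in Q$,
  \begin{align*}
    \varphi(a_0)-\psi(a_j)\leq\sum_{i=1}^j|a_i-a_{i-1}|^p+\sum_{i=1}^{j-1}(\psi-\varphi)(a_i).
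  \end{align*}
  Join $x_0+\eps x$ to $x_0+\eps y$ by $j$ steps of length at most $(2M+2)\eps/j$. The intermediate points can be taken of the form $x_0+\eps u$, with $u$ in a fixed finite $1/j$-net of the ball of radius $M$. After division by $\eps^p$, the second sum tends to zero in measure, uniformly in $x,y$. The first is at most $(2M+2)^pj^{1-p}$. Since $j$ is arbitrary, the claim follows.

  Let $r,r'$ be the histograms of $\hat\rho,\hat\rho'$ on the grid of mesh $n^{-\lceil p\rceil}$. They are bounded by $n^C$, and $H(r)+H(r')\leq(1+o(1))h$. Under $\QQ_n:=r^{\otimes n}\otimes(r')^{\otimes n}$, with $\pi_n$ optimal for $T_n$,
  \begin{align*}
    \E_{\QQ_n}T_n=\eps^{-p}\Big(\int\varphi r-\int\psi r'\Big)+\E_{\QQ_n}\int G_n\dd\pi_n.
  \end{align*}
  The first term tends to $KA^b$. Lemma \ref{lem:fatou}, applied along any subsequence on which $\E_{\QQ_n}T_n$ is bounded, gives $\liminf\E_{\QQ_n}T_n\geq KA^b+\beta>t$. Since $T_n\leq C\eps^{-p}$, we conclude that $\QQ_n[T_n\geq t]\geq c\eps^p$.

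  To return to $\PP$, let $\eta=\log^{-2}n$. Comparing second derivatives, we have for $0\leq x\leq n^C$
  \begin{align*}
    x^{1+\eta}-1-(1+\eta)(x-1)\leq\eta(1+o(1))(x\log x-x+1).
  \end{align*}
  Hence $\E(\mathrm d\QQ_n/\mathrm d\PP)^{1+\eta}\leq\exp(\eta(A+o(1))N)$. H\"older's inequality gives
  \begin{align*}
    \PP[T_n\geq t]\geq(c\eps^p)^{1+1/\eta}e^{-(A+o(1))N}=e^{-(A+o(1))N}.
  \end{align*}

  \emph{The case $p=p_*$.} We have $T_n^{1/p}\geq\eps^{-1}\int x_1\dd(\mu_n-\nu_n)$. Together with \eqref{eq:GE} and the G\"artner--Ellis theorem, this gives $\PP[T_n\geq t]\geq e^{-CN}$. Now suppose $\log\PP[T_n\geq t]=o(N)$ along a subsequence, and condition on this event. By \eqref{eq:cond} and lemma \ref{lem:TE}, $W_p(\rho_n,\lambda)=o_P(\eps)$. By \eqref{eq:swap}, $\mu_n$ is within $o_P(\eps)$ in $W_p$ of a measure $\tilde\mu$ with $W_q(\tilde\mu,\lambda)=O_P(\eps)$. Lemmas \ref{lem:couple}(i) and \ref{lem:interp} give $W_p(\mu_n,\mu_n^*)=o_P(\eps)$, and likewise for $\nu_n$. Thus $T_n\to\beta$ in conditional probability, which contradicts $t>\beta$.
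\end{proof}

\subsection{The lower tail}
Since $\calE\geq\beta$, no large-scale imbalance lowers the cost. To lower it, one must change the local arrangement of a positive fraction of the points.

\begin{theorem}
  \label{thm:lower}
  Let $d\geq3$ and $p\geq1$. The limit $J(t):=-\lim n^{-1}\log\PP[T_n\leq t]$ exists for every $t>0$. The function $J$ is finite and convex, and $J(t)>0$ if and only if $t<\beta$.
\end{theorem}
\begin{proof}
  Fix $m$, let $k=\lfloor(n/m)^{1/d}\rfloor$, and divide $Q$ into $k^d$ congruent cubes. With probability at least $(e^2m)^{-k^d}$, the first $mk^d$ points of each sample put exactly $m$ points in each cube. Given this, the rescaled costs in the cubes are independent copies of $T_m$. The remaining $O(n^{1-1/d})$ points all lie in $[0,\eps]^d$ with probability $e^{-o(n)}$, and matching them to each other then adds $o(1)$ to $T_n$. So for $a\in[0,1]$, $t_1,t_2>0$ and $t>at_1+(1-a)t_2$,
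  \begin{align*}
    \liminf_{n\to\infty}\frac{\log\PP[T_n\leq t]}n\geq\frac{a\log\PP[T_m\leq t_1]+(1-a)\log\PP[T_m\leq t_2]-\log(e^2m)}m.
  \end{align*}
  Let $J^-\leq J^+$ be the lower and upper limits of $-n^{-1}\log\PP[T_n\leq t]$. Both are nonincreasing, and the case $m=1$ shows that they are finite. Letting $m\to\infty$ with $a=1$ gives $J^+(t)\leq J^-(t_1)$ for $t>t_1$. The two functions therefore have the same right limit $J(t)$ at every $t$. Letting $m\to\infty$ with general $a$ shows that $J$ is convex. It is thus continuous on $(0,\infty)$, and so $J^-=J^+=J$.

  Theorem \ref{thm:hom} and continuity give $J=0$ on $[\beta,\infty)$. Conversely, if $J(t)=0$, then $\PP[\,\cdot\,|T_n\leq t]$ has relative entropy $o(n)$. Lemma \ref{lem:fatou} with $G_n=G=|z|^p$ gives $t\geq\beta$.
\end{proof}

\section{Model Problems and LDP Approximations}
\label{sec:model}
\subsection{Quadratic cost}
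For $p=2$ we have $\int|z|^2\dd\kappa=|u|^2+\int|z-u|^2\dd\kappa$ when $\kappa$ has mean $u$. The set $\calM$ is invariant under translations (see section \ref{sec:homproof}), so $L(u)=\beta+|u|^2$ and $\calE(f)=\beta+\|f\|_{-1,2}^2$. The first nonzero Neumann eigenvalue of $Q$ is $\pi^2$. Theorem \ref{thm:sub} therefore gives, in every dimension $d\geq3$,
\begin{align*}
  \PP[T_n\geq t]=\exp\Big(-\Big(\frac{\pi^2}4(t-\beta)+o(1)\Big)n^{1-2/d}\Big),\qquad t>\beta.
\end{align*}
The infimum defining the rate is attained by a multiple of $\cos\pi x_1$.

\subsection{An approximate rate function}
Let $p<p_*$. Ignoring the local arrangement of the points amounts to replacing $L(u)$ by $|u|^p$. This leads to the approximate rate function $\tilde I(t):=t^{2/p}/(4S_p^2)$. For $p=1$ the number $S_1^2$ is the largest variance of a $1$-Lipschitz function on $Q$, the constant that governs the moderate deviations in \cite{GO,BO}. By \eqref{eq:Phi},
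\begin{align*}
  \big(1-(\beta/t)^{1/p}\big)^2\,\tilde I(t)\leq I(t)\leq\tilde I(t),\qquad t>\beta.
\end{align*}
The approximation is thus accurate for large $t$. The quadratic case shows that neither bound is exact at the scale of the mean.

\section{Proof of Homogenization Results}
\label{sec:proofs}
This section uses only \eqref{eq:mean} and lemma \ref{lem:repair} from the earlier ones.

\subsection{Proof of lemma \ref{lem:fatou}}
After adding a constant we may assume $G_n,G\geq0$. Pass to a subsequence that attains the limit inferior. Let $x_0$ be uniform in $Q$ and independent of the points. Let $\Pi_n$ be the image of $n\pi_n$ under $(x,y)\mapsto\eps^{-1}(x-x_0,y-x_0)$, and let $\xi_n,\xi_n'$ be its marginals.

For uniform samples, $(x_0,\xi_n,\xi_n')$ converges in law to an independent triple $(x_0,\xi,\xi')$, where $\xi,\xi'$ are Poisson processes of intensity one. The same is true under $\QQ_n$. Indeed, by Marton's inequality \cite{Marton}, a law of relative entropy $o(n)$ can be coupled with $\PP$ so that $o(n)$ points differ on average. The expected number of these points within distance $M\eps$ of $x_0$ is $o(1)$.

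For a bounded set $B$ we have $\E\,\Pi_n(B\times\R^d)\leq|B|$. Along a further subsequence, $(x_0,\xi_n,\xi_n',\Pi_n)$ therefore converges in law, in the vague topology, to some $(x_0,\xi,\xi',\Pi)$. The expected $\Pi_n$-mass of the pairs with one end in $B$ and $|y-x|>M$ is at most $C|B|M^{-p}$. So no mass is lost, and $\Pi$ has marginals $\xi,\xi'$.

A shift of $x_0$ by $\eps a$ changes its law by $O(\eps)$ in total variation. The law of $(x_0,\Pi)$ is thus invariant under diagonal translations of $\Pi$. For almost every $x$, the conditional law of $\Pi$ given $x_0=x$ is therefore that of a stationary coupling. Call its displacement law $\kappa_x$.

Take nonnegative $\zeta,\chi\in C_c(\R^d)$ with $\int\zeta=1$ and $\chi\leq1$. Since $n\eps^d=1$, integration over $x_0$ gives
\begin{align*}
  \E\int G_n\dd\pi_n\geq\E\int\zeta(x)\chi(y-x)G_n(x_0+\eps x,x_0+\eps y)\dd\Pi_n.
\end{align*}
We use \eqref{eq:Gn}, convergence in law and Fatou's lemma, and then let $\chi\uparrow1$. The result is
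\begin{align*}
  \liminf\E\int G_n\dd\pi_n\geq\int_Q\int G(x,z)\dd\kappa_x(z)\dd x.
\end{align*}
The same inequality for the integrand $|z|^p$ shows that $\kappa_x\in\calM$ for almost every $x$. The lemma follows.\qed

\subsection{Proof of theorem \ref{thm:hom}}
\label{sec:homproof}
\subsubsection{Properties of $L$ and duality}
The preceding proof, applied to optimal couplings of uniform samples, shows that $\calM$ is not empty. Mixing the laws of two stationary couplings shows that $\calM$ is convex. Reflecting both marginals in the origin, or translating only the second, preserves their joint law. So $\calM$ is invariant under $z\mapsto-z$ and under translations. These facts, with the inequalities of Minkowski and Jensen, give the stated properties of $L$.

Let $L^*$ be the Legendre transform of $L$, and let $\mathcal V$ be the space of divergence-free test fields. We claim that
\begin{align}
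  \sup_{\phi\in C^\infty(Q)}\int_Q\big(w\cdot\nabla\phi-L^*(\nabla\phi)\big)=\calE(\dv w)=\inf_{v\in\mathcal V}\int_QL(w+v).
  \label{eq:dual}
\end{align}
Each expression is clearly at most the next. The functional $v\mapsto\int L(w+v)$ is convex and continuous on $L^p$. By Fenchel duality, the infimum equals $\int(w\cdot g-L^*(g))$ for some $g\in L^{p'}$ that annihilates $\mathcal V$. By de Rham's theorem, $g$ is a gradient. Dilate $g$ slightly about the center of $Q$ and mollify. This gives smooth gradients $g_k$ on $Q$ with $\int w\cdot g_k\to\int w\cdot g$. Jensen's inequality for the nonnegative convex function $L^*+L(0)$ gives $\limsup\int L^*(g_k)\leq\int L^*(g)$. This proves \eqref{eq:dual}.

\subsubsection{Lower bound}
Let $\pi_n$ be optimal for $T_n(w)$. By \eqref{eq:mean}, $\E\int|z|^p\dd\pi_n$ is bounded. Let $\phi$ be smooth with $\int L^*(\nabla\phi)<\infty$, and set
\begin{align*}
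  G_n(x,y):=|z+w(x)|^p-\frac{\phi(y)-\phi(x)}\eps,\qquad G(x,z):=|z+w(x)|^p-\nabla\phi(x)\cdot z.
\end{align*}
These functions have a common lower bound. For $p>1$ this is clear. For $p=1$ the bound $L(u)\leq L(0)+|u|$ forces $|\nabla\phi|\leq1$, which suffices. If $\kappa\in\calM$ has mean $u$, then
\begin{align*}
  \int G(x,z)\dd\kappa\geq L(u+w(x))-\nabla\phi(x)\cdot u\geq w(x)\cdot\nabla\phi(x)-L^*(\nabla\phi(x)).
\end{align*}
Since $\E\int\phi\dd(\nu_n-\mu_n)=0$, we have $\E\int G_n\dd\pi_n=\E T_n(w)$. Lemma \ref{lem:fatou} and \eqref{eq:dual} give
\begin{align}
  \liminf\E T_n(w)\geq\calE(\dv w).
  \label{eq:liminf}
\end{align}

\subsubsection{Upper bound}
We patch stationary couplings together with a partition of unity. Fix $v\in\mathcal V$, $A\geq1$ and $\delta\in(0,1)$, and let $q=2p$. Choose smooth $\chi_1,\dots,\chi_k\geq0$ with compact support in the interior of $Q$ such that $\chi_0:=1-\sum_{j\geq1}\chi_j\geq0$ and $\int_Q\chi_0\leq\delta$. We also require that $v$ and $w$ oscillate by at most $\delta$ on the support of each $\chi_j$, $j\geq1$. Pick $x_j$ in that support, and $\kappa_j\in\calM$ with
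\begin{align*}
  \int z\dd\kappa_j=v(x_j),\qquad\int|z+w(x_j)|^p\dd\kappa_j\leq L(v(x_j)+w(x_j))+\delta.
\end{align*}

\emph{Step 1: placing the couplings on the samples.} Take a stationary coupling with displacement law $\kappa_j$, and let $\Pi_j$ be its conditional expectation given its marginals $(\xi,\xi')$. Then $\Pi_j$ has the same marginals and displacement law. It is a function of $(\xi,\xi')$ and commutes almost surely with integer translations. We may therefore define all the $\Pi_j$ on one pair of Poisson processes, and this pair is ergodic.

Let $\ell$ be the side of the smallest cube $[0,\ell]^d$ that contains $n+1$ points of $\xi$. The $n$ interior points, divided by $\ell$, form a uniform sample in $Q$. We take it as the first sample. Define $\ell'$ and the second sample from $\xi'$ in the same way. Since $\ell^d$ has a gamma law and $d\geq3$, both $\eps\ell$ and $\eps\ell'$ equal $1+O_P(n^{-1/2})=1+o_P(\eps)$.

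For $j\geq1$ let $\pi_j$ be the image of $\Pi_j/n$ under $(x,y)\mapsto(x/\ell,y/\ell')$. Its marginals agree with $\mu_n,\nu_n$ in the interior of $Q$. If one end of a pair $(x,y)$ has norm $O(1/\eps)$, the rescaled displacement of its image is $z=y-x+o_P(1)(1+|y-x|)$. The mean ergodic theorem therefore gives
\begin{align}
  \int\zeta(x)F(z)\dd\pi_j\to\int\zeta\,\int F\dd\kappa_j\quad\text{in probability},
  \label{eq:ergodic}
\end{align}
for $\zeta\in C_c(\R^d)$ and continuous $F$ with $|F(z)|\leq C(1+|z|^p)$. The same holds with $\zeta(y)$ in place of $\zeta(x)$.

Let $\pi_0$ be a $W_q$-optimal coupling of $\mu_n,\nu_n$. We work on the event that \eqref{eq:Wq} holds for $\mu_n,\nu_n$, which has probability at least $1-CA^{-q}$. By the Cauchy--Schwarz inequality,
\begin{align}
  \int\chi_0(x)|z|^p\dd\pi_0\leq(2A)^p\sqrt\delta+o_P(1).
  \label{eq:boundary}
\end{align}

\emph{Step 2: a partial coupling.} Set
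\begin{align*}
  \sigma:=\sum_{j=0}^k\min(\chi_j(x),\chi_j(y))\,\pi_j.
\end{align*}
Its marginals are $\mu_n-\alpha$ and $\nu_n-\alpha'$, with $\alpha,\alpha'\geq0$. By \eqref{eq:ergodic} and \eqref{eq:boundary},
\begin{align}
  \int|z+w(x)|^p\dd\sigma\leq\int_QL(v+w)+o_\delta(1)+o_P(1),
  \label{eq:sigmacost}
\end{align}
where $o_\delta(1)$ is deterministic and tends to zero with $\delta$ for fixed $A$. The density of $\alpha$ with respect to $\mu_n$ is $\sum_j\int(\chi_j(x)-\chi_j(y))_+\,\pi_j(\mathrm dy|x)$. Each $\chi_j$ is Lipschitz, so this density has norm $O_P(\eps)$ in $L^p(\mu_n)$. The same holds for $\alpha'$. In the notation of lemma \ref{lem:repair}, Jensen's inequality gives
\begin{align}
  m=O_P(\eps),\qquad\|\tilde\alpha-\tilde\alpha'\|_p=O_P(\eps).
  \label{eq:leftover}
\end{align}

\emph{Step 3: the unmatched mass.} Fix a smooth $\phi$ with $\|\nabla\phi\|_{p'}\le1$. By \eqref{eq:holder} with $r=1$,
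\begin{align*}
  \eps^{-1}\int\phi\,(\tilde\alpha-\tilde\alpha')=\eps^{-1}\int\phi\dd(\mu_n-\nu_n)+\int\frac{\phi(y)-\phi(x)}\eps\dd\sigma+o_P(1).
\end{align*}
The first term is $o_P(1)$ because $d\geq3$. In the second, the integrand against $\pi_j$ is $\chi_j(x)\nabla\phi(x)\cdot z$, up to an error $O(|z|\min(1,\eps|z|))$ that vanishes unless $x$ is in the support of $\chi_j$. This error integrates to $o_P(1)$, by \eqref{eq:ergodic} for $j\geq1$ and because $q\geq2$ for $j=0$. The terms with $j\geq1$ add up, in the limit, to
\begin{align*}
  \int_Q\nabla\phi\cdot\sum_{j\geq1}\chi_jv(x_j)=\int_Q\nabla\phi\cdot\Big(\sum_{j\geq1}\chi_jv(x_j)-v\Big)\leq C\delta^{1/p},
\end{align*}
where we used $\dv v=0$. By \eqref{eq:boundary}, H\"older's inequality and the law of large numbers, the term $j=0$ is at most $2A\delta^{1/(2p)}+o_P(1)$.

The admissible $\phi$ of mean zero form a totally bounded subset of $L^{p'}(Q)$, by Rellich's theorem, or by the Arzel\`a--Ascoli theorem if $p=1$. In view of \eqref{eq:leftover}, the bound for each fixed $\phi$ passes to the supremum:
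\begin{align*}
  \eps^{-1}\|\tilde\alpha-\tilde\alpha'\|_{-1,p}\leq CA\delta^{1/(2p)}+o_P(1),
\end{align*}
with $C$ independent of $\delta$.

\emph{Step 4: conclusion.} Lemma \ref{lem:repair} gives a coupling $(1-\theta)\sigma+\gamma$ of $\mu_n,\nu_n$ with
\begin{align*}
  \Big(\int|z+w(x)|^p\dd\gamma\Big)^{1/p}\leq CA\big(\theta^{1/(2p)}+\theta^{-1}\delta^{1/(2p)}\big)+o_P(1).
\end{align*}
Combine this with \eqref{eq:sigmacost}, and choose $A$ large, then $\theta$ small, then $\delta$ small. Since $v\in\mathcal V$ was arbitrary, \eqref{eq:dual} shows that $(T_n(w)-\calE(\dv w))_+\to0$ in probability. By \eqref{eq:mean}, $\E T_n(w)^2$ is bounded, so the convergence also holds in $L^1$. Together with \eqref{eq:liminf}, this gives $T_n(w)\to\calE(\dv w)$ in $L^1$. For $w=0$ we obtain $\beta=\calE(0)$, and $\calE(0)=L(0)$ because $L\geq L(0)$.\qed

\end{document}
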